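\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem*{theorem}{Theorem}
\newcommand{\R}{\mathbb R}
\newcommand{\Sn}{\mathbb S^n}
\newcommand{\one}{\mathbf 1}
\newcommand{\e}{\mathbf e}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}

\title[A power series proof of the Mazumdar--V\'etois theorem]{A power series proof of the Mazumdar--V\'etois theorem on non-synchronized solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Mazumdar and V\'etois on non-existence, synchronization and bifurcation for nonlinear Schr\"odinger systems on the sphere. After the height function is rescaled by a small factor, the Laplacian becomes a small perturbation of an operator that is diagonal on monomials. The branch of non-synchronized solutions then comes from one application of the implicit function theorem, with a diagonal derivative. We use no elliptic estimates, compactness, spectral theory or bifurcation theorem.
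\end{abstract}

\maketitle

\section{Introduction}

Let $n\ge1$, let $\Delta=-\dv\nabla$ be the Laplacian of the round sphere $\Sn\subset\R^{n+1}$, and let $q>2$. Put
\[
p=q-2>0,\qquad \mu_k=k(k+n-1)\quad(k=0,1,2,\dots).
\]
For real $\lambda,a,b,c$, consider the system
\begin{equation}\label{sys}
\begin{cases}
\Delta u_1+\lambda u_1=(a u_1^p+b u_2^p)\,u_1,\\
\Delta u_2+\lambda u_2=(b u_1^p+c u_2^p)\,u_2.
\end{cases}
\end{equation}
A \emph{solution} is a pair $u=(u_1,u_2)$ of positive functions in $C^2(\Sn)$ satisfying \eqref{sys}. It is \emph{synchronized} if $u_1/u_2$ is constant. We prove the following result in full.

\begin{theorem}[Mazumdar--V\'etois {\cite[Theorem 1.1]{MV}}]\leavevmode
\begin{enumerate}
\item[(i)] If $c\le b\le a$ or $a\le b\le c$, and at least one of the two inequalities is strict, then \eqref{sys} has no solution.
\item[(ii)] If $b>\max(a,c)$ or $a=b=c$, then every solution is synchronized.
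\item[(iii)] Let $\lambda,a,b\in C^1([-\delta,\delta])$, $\delta>0$, be functions of a parameter $\alpha$. Assume that
\begin{enumerate}
\item[(A1)] $\lambda(0)\,(a(0)+b(0))>0$;
\item[(A2)] $p\lambda(0)\notin\{\mu_2,\mu_4,\mu_6,\dots\}$;
\item[(A3)] $\beta=\lambda\frac{a-b}{a+b}$ satisfies $p\beta(0)=\mu_j$ for some $j\ge1$, and $\beta'(0)\ne0$.
\end{enumerate}
For $\alpha$ near $0$, put $\bar u=(\lambda/(a+b))^{1/p}$. Then there is an embedded $C^1$ curve
\[
(-s_0,s_0)\ni s\longmapsto(\alpha(s),u(s))\in(-\delta,\delta)\times C^2(\Sn)^2
\]
with $\alpha(0)=0$ and $u(0)=(\bar u(0),\bar u(0))$, such that for $s\neq0$ the pair $u(s)$ is a non-synchronized solution of \eqref{sys}, with $c=a$ and with the coefficients evaluated at $\alpha(s)$.

In particular, \eqref{sys} has non-synchronized solutions for some $\lambda>0$ and $a=c>b>0$.
\end{enumerate}
\end{theorem}

The part $s\ne0$ of this curve is a $C^1$ branch emanating from the constant solution in the sense of \cite[Definition 2.1]{MV}.

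\subsection*{Previous work}
Gladiali, Grossi and Troestler \cite{GGT} obtained the branch in the conformally invariant case $n\ge3$, $q=2n/(n-2)$, $\lambda=n(n-2)/4$, working in weighted spaces on $\R^n$. Mazumdar and V\'etois proved the theorem as stated. They obtain (i) and (ii) from the maximum principle for $u_1/u_2$.

The substantial part is (iii). For this they invert $\Delta+1$ on H\"older spaces, and use elliptic estimates to prove that the resulting nonlinear map is compact and differentiable. They find the kernel of the linearization in a symmetry class from the classification of zonal spherical harmonics. They then check transversality by integration by parts and apply the Crandall--Rabinowitz theorem \cite{CR}.

I know of no other proof of (iii). The recent results on synchronization in \cite{BHW,CLWY} concern cubic systems in Euclidean space or its domains.

\subsection*{What is new}
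The contribution of this note is the proof of (iii). On functions of $\xi=\eps x_{n+1}$ the Laplacian is
\[
D-\eps^2\frac{d^2}{d\xi^2},\qquad\text{where } D\xi^k=\mu_k\xi^k .
\]
Every $\eps\in(0,1]$ describes the same equation on the sphere. We treat $\eps$ as a parameter and apply the implicit function theorem at the limiting value $\eps=0$, in a space of power series. There the derivative is a diagonal matrix, and (A1)--(A3) say directly that its entries are non-zero. This observation replaces the elliptic estimates, the compactness argument, the classification of harmonics, the transversality computation and the bifurcation theorem. We do not even need to know the spectrum of $\Delta$.

Several ingredients are borrowed. Dividing the equation by the amplitude is the device used in the proof in \cite{CR}. The parity restriction in \eqref{mon} below is the symmetry class of \cite{GGT,MV}, written in terms of monomials. Norms on Taylor coefficients go back to Cauchy's method of majorants. For (i) and (ii) we use the standard cross-multiplication of the two equations (compare \cite{BW,WY}), and claim no new idea. The separate bifurcation results for general manifolds in \cite[Theorems 2.2 and 2.3]{MV} are neither used nor reproved here.

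Apart from the divergence theorem, we use two facts of calculus.
\begin{itemize}
\item A power series with radius of convergence at least $1$ defines a smooth map on the open unit ball of a unital Banach algebra.
\item The implicit function theorem: if $F(z,w)$ is a $C^1$ map of Banach spaces, $F(z_0,w_0)=0$, and $\partial_wF(z_0,w_0)$ is an isomorphism, then the zeros of $F$ near $(z_0,w_0)$ form the graph of a $C^1$ map $z\mapsto w(z)$ defined near $z_0$.
\end{itemize}

\section{Proof of (i) and (ii)}

Let $u$ be a solution. Put $w=u_1/u_2$ and $h(r)=(a-b)r^p+(b-c)$. Then
\begin{equation}\label{cross}
-\dv(u_2^2\nabla w)=u_2\Delta u_1-u_1\Delta u_2=u_1u_2^{p+1}h(w).
\end{equation}
In case (i), $h$ has a strict sign on $(0,\infty)$. This is impossible, since the left side of \eqref{cross} has integral zero.

In case (ii), $h$ is non-increasing and vanishes at some $\kappa>0$. Multiplying \eqref{cross} by $w-\kappa$ and integrating gives
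\[
\int_{\Sn}u_2^2|\nabla w|^2=\int_{\Sn}u_1u_2^{p+1}(w-\kappa)h(w)\le0 .
\]
So $w$ is constant. \qed

\section{Proof of (iii)}

Products and functions of vectors in $\R^2$ are taken componentwise. Put $\one=(1,1)$ and $\e=(1,-1)$, so that $\e^2=\one$. We keep $\alpha$ in an interval around $0$ on which $\lambda(a+b)>0$.

\subsection*{Step 1. The equation}
The matrix
\[
M(\alpha)=\bar u^{\,p}\begin{pmatrix}a&b\\ b&a\end{pmatrix}
\quad\text{satisfies}\quad M\one=\lambda\one,\quad M\e=\beta\e,
\]
and \eqref{sys} with $c=a$ reads $\Delta u=u\,M\big[(u/\bar u)^p-\one\big]$. Let $t=x_{n+1}$ and $0<\eps\le1$. We look for solutions of the form
\begin{equation}\label{ansatz}
u=\bar u(\alpha)\big(\one+s\,y(\eps t)\big),\qquad y=y(\xi)\in C^2([-1,1];\R^2).
\end{equation}
Since $\Delta t=nt$ and $|\nabla t|^2=1-t^2$, the chain rule gives
\[
\Delta\big(y(\eps t)\big)=(Dy-\eps^2y'')(\eps t),\qquad Dy:=\xi^2y''+n\xi y' .
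\]
Note that $D\xi^k=\mu_k\xi^k$. Write the binomial series as $(1+z)^p=1+z\,g(z)$ for $|z|<1$, so that $g(0)=p$. If both components of $sy$ have modulus less than $1$, then \eqref{ansatz} is positive, and it solves \eqref{sys} as soon as
\begin{equation}\label{F}
F(\eps,s,\alpha,y):=Dy-\eps^2y''-(\one+sy)\,M(\alpha)\big[y\,g(sy)\big]=0 .
\end{equation}

\subsection*{Step 2. The spaces}
Consider the monomials
\begin{equation}\label{mon}
\xi^k\one\quad(k\ge0\text{ even}),\qquad\qquad \xi^k\e\quad(k\ge0,\ k\equiv j\bmod 2).
\end{equation}
Let $Y$ be the space of real series $y=\sum y_m m$ in these monomials $m$ with finite norm $\|y\|=\sum|y_m|$. The list \eqref{mon} is closed under products, so $Y$ is a Banach algebra with unit $\one$. On $[-1,1]$, both components of $y$ are bounded in modulus by $\|y\|$.

Let $X\subset Y$ be the Banach space with norm $\sum(1+(\deg m)^2)|y_m|$. Termwise differentiation shows that $X$ embeds continuously in $C^2([-1,1];\R^2)$, and that $D$ and $d^2/d\xi^2$ are bounded from $X$ to $Y$. The matrix $M(\alpha)$ multiplies the two families in \eqref{mon} by $\lambda(\alpha)$ and $\beta(\alpha)$ respectively. Hence $F$ is a $C^1$ map into $Y$ on the open subset of $\R^3\times X$ where $\alpha$ is small and $\|sy\|<1$.

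\subsection*{Step 3. The implicit function theorem at $\eps=s=0$}
Put $\varphi=\xi^j\e$. Let $X_0\subset X$ and $Y_0\subset Y$ consist of the series with no $\varphi$ term. We have
\[
F(0,0,\alpha,y)=(D-pM(\alpha))\,y ,
\]
so $F(0,0,0,\varphi)=0$ by (A3). At this point, the derivative of $F$ with respect to $(\alpha,y)\in\R\times(\varphi+X_0)$ is
\begin{equation}\label{der}
\R\times X_0\ni(\dot\alpha,\dot y)\longmapsto -p\beta'(0)\,\dot\alpha\,\varphi+(D-pM(0))\,\dot y .
\end{equation}
The operator $D-pM(0)$ multiplies
\begin{itemize}
\item $\xi^k\one$ by $\mu_k-p\lambda(0)$, which is non-zero by (A1) for $k=0$ and by (A2) for even $k\ge2$;
\item $\xi^k\e$ by $\mu_k-\mu_j$, which is non-zero for $k\neq j$.
\end{itemize}
These non-zero multipliers are asymptotic to $k^2$, so their moduli lie between two positive multiples of $1+k^2$. Thus $D-pM(0)$ is an isomorphism from $X_0$ onto $Y_0$. Since $\beta'(0)\ne0$, the map \eqref{der} is an isomorphism onto $\R\varphi\oplus Y_0=Y$.

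Therefore the zeros of $F$ near $(0,0,0,\varphi)$ with $y\in\varphi+X_0$ form the graph of a $C^1$ map
\[
(\eps,s)\longmapsto\big(\alpha(\eps,s),\,y(\eps,s)\big),\qquad |\eps|,|s|<\eta .
\]
We take $\eta<1/2$ so small that $\|y(\eps,s)-\varphi\|<1$. In particular $\|sy(\eps,s)\|<1$.

\subsection*{Step 4. The branch}
For $s=0$ the solution is explicit. Define $P_\eps=c_j\xi^j+c_{j-2}\xi^{j-2}+\cdots$ by
\[
c_j=1,\qquad (\mu_k-\mu_j)\,c_k=\eps^2(k+1)(k+2)\,c_{k+2}\quad(0\le k<j,\ k\equiv j\bmod2).
\]
This polynomial satisfies $DP_\eps-\eps^2P_\eps''=\mu_jP_\eps$, that is, $F(\eps,0,0,P_\eps\e)=0$. Moreover $P_\eps\e\to\varphi$ in $\varphi+X_0$ as $\eps\to0$. By the uniqueness in Step 3, we can therefore fix $\eps\in(0,\eta)$ such that
\[
\alpha(\eps,0)=0,\qquad y(\eps,0)=P_\eps\e .
\]

Put $\alpha(s)=\alpha(\eps,s)$, and define $u(s)$ by \eqref{ansatz} with $\alpha=\alpha(s)$ and $y=y(\eps,s)$. By Steps 1 and 2, this is a $C^1$ curve of solutions in $\R\times C^2(\Sn)^2$, equal to $(0,\bar u(0)\one)$ at $s=0$. The $s$-derivative of $u_1-u_2$ at $s=0$ is $2\bar u(0)P_\eps(\eps t)\not\equiv0$, so the curve is embedded for small $|s|$.

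Let $v$ be the coefficient of $\xi^j\one$ in $y(\eps,s)$, with $v=0$ if $j$ is odd. Then $|v|\le\|y(\eps,s)-\varphi\|<1$. The functions $u_1$ and $u_2$ are convergent power series in $t\in[-1,1]$, and their coefficients of $t^j$ are
\[
\bar u\,s\,\eps^j(v+1)\qquad\text{and}\qquad \bar u\,s\,\eps^j(v-1).
\]
For $s\ne0$ these have opposite signs, so $u_1$ is not a positive multiple of $u_2$. Thus $u(s)$ is non-synchronized.

For the last assertion of (iii), take $\delta=1/2$ and
\[
\lambda=\frac{n+1}{p},\qquad a=2n+1+\alpha,\qquad b=1-\alpha .
\]
Then $a>b>0$, $\ 0<p\lambda<2n+2=\mu_2$, and $p\beta=\mu_1+\alpha$. So (A1)--(A3) hold with $j=1$. \qed

\end{document}
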